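# Ring automorphisms of cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all ring automorphisms of acyclic cluster algebras and of cluster algebras from surfaces. Each one is, in a unique way, a cluster automorphism followed by a rescaling of the cluster variables. We deduce this from a ring-theoretic description of the clusters, which also solves the isomorphism problem for these algebras.

## 1. Introduction

A cluster algebra $\mathcal A$, in the sense of Fomin and Zelevinsky [FZ1], is a commutative ring with a family of generators arranged in clusters. Assem, Schiffler and Shramchenko [ASS] studied the group $\operatorname{Aut}\mathcal A$ of *cluster automorphisms*, those ring automorphisms which respect this arrangement. For an acyclic quiver, their main theorem identifies a subgroup $\operatorname{Aut}^+\mathcal A$ of index at most two with $\operatorname{Aut}(\Gamma_{tr})/\operatorname{Stab}(\Gamma_{tr})_0$. Here $\Gamma_{tr}$ is the transjective component of the cluster category. For a surface, they embed a mapping class group in $\operatorname{Aut}^+\mathcal A$.

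The group $\operatorname{Aut}\mathcal A$ has since been computed for surfaces [BS, BQ] and for all finite types [CZ]. An algebra endomorphism is also known to be a cluster automorphism as soon as it sends one cluster to a cluster [CLLP].

Much less is known when nothing is assumed about clusters. Blanc and Dolgachev [BD] computed the full automorphism group in rank two, using the birational geometry of surfaces. Levitt and Yakimov [LY, Problem 3.8] posed the general problem for Poisson automorphisms and solved it for open Schubert cells. We know of no determination of the full group in higher rank for the two classes considered in [ASS], and we give one here.

Throughout, $\mathcal A=\mathcal A(\mathbf x,B)$ has no frozen variables, and $B$ is a connected skew-symmetrisable matrix of size $n\ge2$. We let $R$ be any integral domain of characteristic zero and $K$ its fraction field. We write $\mathcal A_R$ for the $R$-algebra generated by the cluster variables, and $\operatorname{Aut}_R(\mathcal A_R)$ for the group of all its $R$-algebra automorphisms.

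**Theorem 1.1.** *If $\mathcal A$ is acyclic, then*
$$\operatorname{Aut}_R(\mathcal A_R)\cong\operatorname{Hom}(\operatorname{coker}B,R^\times)\rtimes\operatorname{Aut}\mathcal A .$$
*In particular, the ring $\mathcal A=\mathcal A_{\mathbb Z}$ has automorphism group $\mathbb Z_2^{\kappa}\rtimes\operatorname{Aut}\mathcal A$, where $\kappa$ is the corank of $B$ modulo $2$. Every ring automorphism of $\mathcal A$ is a cluster automorphism if and only if $\det B$ is odd.*

Thus, for a quiver, the transjective component governs all the symmetries of the ring, up to signs. The case $n=2$ is the characteristic zero part of [BD, Theorem 1].

**Theorem 1.2.** *The same conclusions hold if $\mathcal A$ arises from a marked surface, with or without punctures or boundary. They also hold for every mutation-finite quiver outside the mutation classes $X_6$ and $X_7$.*

Both theorems hold because the ring remembers its clusters.

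**Theorem 1.3.** *Let $\mathcal A$ be as in Theorem 1.1 or 1.2.*

(a) *For $0\ne f\in\mathcal A_K$, the localisation $\mathcal A_K[1/f]$ is a Laurent polynomial ring over $K$ if and only if $f=cz_1^{q_1}\cdots z_n^{q_n}$ for a cluster $\mathbf z$, a scalar $c$ and positive integers $q_i$.*

(b) *Let $\mathcal A'$ be the cluster algebra of an arbitrary skew-symmetrisable matrix $B'$. Then $\mathcal A'_R\cong\mathcal A_R$ as $R$-algebras if and only if, up to renumbering, $B'$ is mutation equivalent to $B$ or $-B$.*

To prove (a), we show that a Laurent localisation has the same logarithmic volume form as a cluster, so that its monomial valuations are monomial in the cluster too. Valuative independence of theta functions, due to Cheung, Magee, Mandel and Muller [CMMM], then attaches to it a full-dimensional cone in the scattering diagram. We show that this cone meets the interior of a cluster cone.

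The description of monomial valuations by the volume form comes from [GHK]. Fei [Fe] uses preservation of that form to transfer valuative independence between charts. Marché and Simon [MS] used valuations to find the automorphisms of character varieties of closed surfaces.

Section 2 contains the arguments common to all cases. Section 3 treats acyclic cluster algebras and Section 4 those from surfaces. In Section 5 we decide when the full automorphism group is finite.

## 2. Ring automorphisms

### 2.1. Cluster algebras

Choose coprime positive integers $r_1,\dots,r_n$ with $b_{ij}/r_i=-b_{ji}/r_j$. If $b_j$ is the $j$-th column of $B$, the exchange relation reads
$$x_jx_j^*=P_j(\mathbf x):=x^{[b_j]_+}+x^{[-b_j]_+}.$$
Connectedness refers to the graph with an edge $ij$ whenever $b_{ij}\ne0$. It is preserved by mutation, so no exchange matrix of $\mathcal A$ has a zero column. For a cluster $\mathbf z$, put $L(\mathbf z)=K[z_1^{\pm1},\dots,z_n^{\pm1}]$. The Laurent phenomenon gives $\mathcal A_R\subset R[\mathbf z^{\pm1}]\subset L(\mathbf z)$.

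If $(\mathbf z,\pm B')$ is a seed of $\mathcal A$, then $\mathbf x'\mapsto\mathbf z$ defines an isomorphism $\mathcal A(\mathbf x',B')\to\mathcal A$. Such maps are called *cluster isomorphisms*. For automorphisms, this agrees with the definition in [ASS], by [ASS, Lemma 2.3].

**Lemma 2.1.** *Let $(\mathbf z,C)$ be a seed of any cluster algebra, and suppose that column $j$ of $C$ is nonzero. If $z^q$ belongs to the cluster algebra over $K$, then $q_j\ge0$.*

*Proof.* In $L(\mu_j\mathbf z)$, the element $z^q$ is a unit times $P_j^{q_j}$, and $P_j$ is not a unit. ∎

A *rescaling* is an $R$-automorphism of $\mathcal A_R$ which multiplies each cluster variable by a unit of $R$. The following description is well known; see [LS].

**Lemma 2.2.** *For any seed $(\mathbf z,C)$, the rescalings are the maps $z_i\mapsto c_iz_i$ with $c\in(R^\times)^n$ and $c^{b}=1$ for every column $b$ of $C$. They form a group isomorphic to $\operatorname{Hom}(\operatorname{coker}B,R^\times)$.*

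*Proof.* A rescaling multiplies each $P_j$ by a scalar, which forces $c^b=1$. Conversely, such a $c$ defines a field automorphism which fixes the monomials $z^b$ and multiplies each $z_j^*$ by a unit. The corresponding monomials of an adjacent seed are rational functions of the $z^b$ [FZ4, Proposition 3.9], so they are fixed as well. Induction along mutations completes the proof. ∎

### 2.2. Theta functions

Put $\langle m,d\rangle=\sum_i m_id_i/r_i$, so that $\langle Bd,d\rangle=0$. For $d\in\mathbb N^n$, put $|d|=\sum d_i$ and $\hat y^d=t^dx^{Bd}$, where $t_1,\dots,t_n$ are new variables. We use the following results of Gross, Hacking, Keel and Kontsevich [GHKK], none of which requires connectedness.

**(S1)** [GHKK, §1, especially Theorem 1.13]. The scattering diagram $\mathfrak D$ is a collection of *walls* $(\mathfrak d,d,c)$, finitely many of each degree $|d|$. Here $0\neq d\in\mathbb N^n$, the set $\mathfrak d\subset\mathbb R^n$ is a closed rational polyhedral cone spanning $d^\perp$, and $c>0$ satisfies $c\langle\mathbb Z^n,d\rangle\subset\mathbb Z$. Crossing the wall with $\langle\cdot,d\rangle$ decreasing acts on $\mathbb Q[\mathbf x^{\pm1}][[t]]$ by
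$$x^m\mapsto x^m(1+\hat y^d)^{c\langle m,d\rangle}.$$
The composite of the crossings along a generic path depends only on its endpoints. The crossing at a general point of $e_i^\perp$ is $\Psi_i:x^m\mapsto x^m(1+\hat y^{e_i})^{m_i}$.

We write $|\mathfrak D|$ for the union of the walls. A *chamber* is a connected component of the complement of its closure.

**(S2)** [GHKK, Theorem 2.13 and §5]. The $g$-vectors of a cluster span a simplicial *cluster cone*, whose interior is a chamber. The initial cone is the positive orthant. Mutation passes to the cluster cone on the other side of a facet.

A *broken line* for $g\in\mathbb Z^n$ is a path with finitely many linear segments, coming from infinity and ending at a point $\xi$. Each segment carries a monomial $\lambda t^ex^m$ and has velocity $-m$. We call $m$ its exponent. The first monomial is $x^g$. At a bend, the monomial is replaced by a term of its product with $\prod(1+\hat y^d)^{c|\langle m,d\rangle|}$, taken over the walls through that point.

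We always take $\xi$ *generic*, that is, with coordinates linearly independent over $\mathbb Q$. Broken lines then avoid all rational subspaces of codimension two.

**(S3)** [GHKK, Theorem 4.9, Proposition 7.1]. Fix $\xi$ in the positive orthant. Let $\Theta$ be the set of those $g$ which have finitely many broken lines ending at $\xi$. For $g\in\Theta$, let $\theta_g$ be the sum of their final monomials, evaluated at $t=1$. Then $\theta_g$ is independent of $\xi$, has non-negative coefficients, contains $x^g$, and is an integral Laurent polynomial in every cluster. The integral points of the cluster cones lie in $\Theta$, and their theta functions are the cluster monomials with these $g$-vectors.

**(S4)** [GHKK, Proposition 6.4, Theorem 7.5]. For $p,q\in\Theta$, the product $\theta_p\theta_q$ is a finite sum of functions $\theta_h$, $h\in\Theta$, with non-negative coefficients. The coefficient of $\theta_h$ is positive if the following holds for some $e$: at generic points arbitrarily near $h$, there end broken lines for $p$ and $q$ whose final monomials have product $\lambda t^ex^h$. In particular, $p+q\in\Theta$ and $\theta_{p+q}$ occurs.

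It follows that $\mathcal A_K$ lies in the span of the $\theta_g$. For $a\in\mathbb R^n$, let $v_a$ be the monomial valuation of $K(\mathbf x)$ given by
$$v_a\Big(\sum\lambda_mx^m\Big)=\min\{a\cdot m:\lambda_m\ne0\}.$$
Positivity in (S3) and (S4) gives
$$a\cdot g\ge v_a(\theta_g),\qquad v_a(\theta_{p+q})\ge v_a(\theta_p)+v_a(\theta_q).\tag{1}$$

The next lemma is a case of the valuative independence theorem of [CMMM]. We include a short version of their argument with extremal broken lines.

**Lemma 2.3.** *The $\theta_g$, $g\in\Theta$, are linearly independent over $K$. For every nontrivial finite combination and every $a$,*
$$v_a\Big(\sum\lambda_g\theta_g\Big)=\min\{v_a(\theta_g):\lambda_g\ne0\}.$$

*Proof.* By continuity in $a$, it suffices to show that $v_a(\theta_g)\ne v_a(\theta_{g'})$ when $a$ is generic and $g\ne g'$. Suppose the values are equal. Then there are broken lines $\gamma,\gamma'$ for $g,g'$ which end at the same point $\xi$ of the positive orthant and have the same final exponent $m_*$, with $a\cdot m_*$ equal to the common value.

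Fix a finite set of walls accounting for all their bends. A bend at $u\in d^\perp$, with $d$ primitive, has the form
$$m\mapsto m+s|\langle m,d\rangle|Bd.$$
Here $s$ is a rational number in an interval $[0,s_u]$ determined by the chosen walls through $u$. Conversely, every rational $s\in[0,s_u]$ gives a permitted bend once $m$ is replaced by a sufficiently divisible multiple.

Going back from $\xi$, let $u$ be the first point at which $\gamma$ and $\gamma'$ have different incoming exponents. They have the same outgoing exponent $m$ there. So $Bd\neq0$, and we may assume that their parameters satisfy $s<s'$.

Increase $s$ by a small rational $\varepsilon>0$, keeping the parameters of all other bends. The later bends act on exponents near $m$ by a fixed invertible rational linear map $\Lambda$, a product of transvections. Hence the final exponent of $\gamma$ changes by $\varepsilon\delta$, where $\delta=|\langle m,d\rangle|\Lambda(Bd)\ne0$. Likewise, decreasing $s'$ by $\varepsilon$ changes the final exponent of $\gamma'$ by $-\varepsilon\delta$.

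All bends lie in the relative interiors of the chosen walls through them. So the perturbed paths, traced back from $\xi$, still meet those walls. After multiplying the exponents by a suitable $N$, they become broken lines for $Ng$ and $Ng'$. Since $a\cdot\delta\ne0$, one of $v_a(\theta_{Ng})$ and $v_a(\theta_{Ng'})$ is less than $Na\cdot m_*$. This contradicts (1). ∎

### 2.3. Main definition

**Definition 2.4.** We call $\mathcal A$ *rigid* if, over every field $K$ of characteristic zero, each localisation $\mathcal A_K[1/f]$ which is a Laurent polynomial ring over $K$ equals $L(\mathbf z)$ for some cluster $\mathbf z$.

Rigidity implies statement (a) of Theorem 1.3. Indeed, $f$ is then a unit of $L(\mathbf z)$, so $f=cz^q$ with $q\ge0$ by Lemma 2.1. If $q_j=0$, then $z_j^{-1}\in\mathcal A_K[1/f]\subset L(\mu_j\mathbf z)$, which is false. The other implication in (a) is the Laurent phenomenon.

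**Example 2.5.** The restriction to principal open subsets is necessary. For the Kronecker quiver,
$$\mathcal A_{\mathbb C}[1/x_2]=\mathbb C[x_1,x_1^*,x_2^{\pm1}]/(x_1x_1^*-1-x_2^2).$$
Remove from its spectrum the lines $x_1=1-ix_2=0$ and $x_1^*=1+ix_2=0$. What remains is an open torus with coordinates $x_2$ and $(1+ix_2)/x_1$. It is not stable under complex conjugation, so it is not the torus of a cluster.

### 2.4. The group of ring automorphisms

**Theorem 2.6.** *Let $\mathcal A$ be rigid, and let $\mathcal A'=\mathcal A(\mathbf x',B')$ with $B'$ any skew-symmetrisable matrix. Every $R$-algebra isomorphism $\varphi:\mathcal A'_R\to\mathcal A_R$ is a cluster isomorphism followed by a rescaling. Moreover,*
$$\operatorname{Aut}_R(\mathcal A_R)\cong\operatorname{Hom}(\operatorname{coker}B,R^\times)\rtimes\operatorname{Aut}\mathcal A.$$

*Proof.* Extend $\varphi$ to $K$. By transcendence degree, $B'$ has size $n$. Put $y_j=\varphi(x'_j)$. Then $\mathcal A_K[1/(y_1\cdots y_n)]=K[\mathbf y^{\pm1}]$, and by rigidity this ring is $L(\mathbf z)$ for some seed $(\mathbf z,C)$. Comparing units, we get $y_j=c_jz^{q_j}$, where $c_j\in K^\times$ and the vectors $q_j$ form a basis of $\mathbb Z^n$. Lemma 2.1 gives $q_j\ge0$.

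If column $j$ of $B'$ were zero, then $y_j$ would divide $2$ and so be a unit of $\mathcal A_K$. This would give $-q_j\ge0$, which is impossible. So Lemma 2.1 applies to $\mathcal A'$ too, and shows that the inverse of the matrix $(q_j)$ is non-negative. A non-negative integer matrix with a non-negative integer inverse is a permutation matrix. After renumbering, $y_j=c_jz_j$. The Laurent phenomenon over $R$, applied to both algebras, gives $c_j\in R^\times$.

Next we compare the exchange relations $y_jy_j^*=P'_j(\mathbf y)$ and $z_jz_j^*=P_j(\mathbf z)$. Put $D=K[z_i^{\pm1}:i\ne j]$. We have
$$z_j^*=hy_j^*,\qquad h=c_jP_j(\mathbf z)/P_j'(\mathbf y)\in\operatorname{Frac}D.$$
Since $z_j^*\in D[(y_j^*)^{\pm1}]$ and $y_j^*\in D[(z_j^*)^{\pm1}]$, the element $h$ is a unit of $D$. Neither binomial is divisible by a variable, so $h$ is a scalar.

Comparing the two terms, we find that column $j$ of $B'$ is $\pm b$, where $b$ is column $j$ of $C$, and that $c^b=1$. Both matrices are sign-skew-symmetric, so adjacent indices carry the same sign. By connectedness, $B'=\pm C$. Thus $\varphi$ is the cluster isomorphism $\mathbf x'\mapsto\mathbf z$ followed by a rescaling, by Lemma 2.2.

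Cluster automorphisms permute the cluster variables, so they normalise the group of rescalings. The two groups meet trivially, because proportional cluster variables are equal by Lemma 2.3. ∎

Theorems 1.1–1.3 are thereby reduced to rigidity.

### 2.5. A criterion for rigidity

Put $\Omega_{\mathbf x}=d\log x_1\wedge\dots\wedge d\log x_n$. The following fact is standard; see [GHK, §1].

**Lemma 2.7.** *Let $w$ be the valuation of a prime divisor on a smooth variety with function field $K(\mathbf x)$. Then $\Omega_{\mathbf x}$ has at most a simple pole along the divisor. It has a pole if and only if $w=v_a$ for some $0\neq a\in\mathbb Z^n$.*

*Proof.* After a monomial change of coordinates, $w(x_1)=\ell\ge0$ and $w(x_i)=0$ for $i>1$. If $\pi$ is a uniformiser, then $\Omega_{\mathbf x}$ differs by a regular form from
$$\ell\,d\log\pi\wedge d\log x_2\wedge\dots\wedge d\log x_n.$$
In characteristic zero, the residue is nonzero exactly when $\ell>0$ and the images of $x_2,\dots,x_n$ in the residue field are algebraically independent. This says that $w=v_{\ell e_1}$. ∎

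Consider the following condition.

> $(*)$ There is no $0\ne a\in\mathbb Z^n$ such that $v_a\ge0$ on $\mathcal A_K$ and the image of $\mathcal A_K$ in the residue field of $v_a$ has transcendence degree $n-1$.

If $v_a\ge0$ on $\mathcal A_K$, then (1) puts all cluster cones in the half-space $a\cdot g\ge0$. So $(*)$ holds whenever the cluster cones lie in no half-space.

**Proposition 2.8.** *Assume $(*)$, and let $\mathcal A_K[1/f]=K[y_1^{\pm1},\dots,y_n^{\pm1}]$. There is a subset $S\subset\Theta$, closed under addition and spanning $\mathbb R^n$, with the following properties.*

(a) *If $a\in\mathbb Z^n$ and $v_a\ge0$ on $\mathcal A_K$, then $a\cdot g\ge0$ for all $g\in S$.*

(b) *If all theta functions lie in $\mathcal A_K$, then $\theta_p\theta_q\in K\theta_{p+q}$ for all $p,q\in S$.*

(c) *If the interior of the convex cone spanned by $S$ meets the cone of a cluster $\mathbf z$, then $\mathcal A_K[1/f]=L(\mathbf z)$.*

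*Proof.* We first compare volume forms. Write $\Omega_{\mathbf x}=h\,\Omega_{\mathbf y}$. Suppose that $h$ has a pole along a prime divisor of $\operatorname{Spec}K[\mathbf y^{\pm1}]$. By Lemma 2.7, the valuation of this divisor is some $v_a$. It is non-negative on $\mathcal A_K$. Its residue field is generated by the image of $\mathcal A_K$, since $K[\mathbf y^{\pm1}]$ is a localisation of $\mathcal A_K$. This contradicts $(*)$, so $h\in K[\mathbf y^{\pm1}]$.

For primitive $b\in\mathbb Z^n$, let $u_b$ be the monomial valuation in the variables $\mathbf y$ with weight $b$. Along the corresponding toric divisor, $\Omega_{\mathbf y}$ has a simple pole and $\Omega_{\mathbf x}$ has at most a simple pole. So $u_b(h)\ge0$ for all $b$, and $h$ is a nonzero constant. By Lemma 2.7 again,
$$\text{every }u_b\text{ equals }v_a\text{ for some }a\in\mathbb Z^n.\tag{2}$$

Let $M=\{m\in\mathbb Z^n:y^m\in\mathcal A_K\}$. The unit $f$ is a scalar times a monomial in $\mathbf y$, and $y^mf^N\in\mathcal A_K$ for each $m$ and large $N$. So the monoid $M$ generates $\mathbb Z^n$. For $m\in M$, put
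$$S_m=\{g\in\Theta: v_a(\theta_g)\ge v_a(y^m)\text{ for all }a\in\mathbb Z^n\},\qquad S=\bigcup_{m\in M}S_m.$$
By Lemma 2.3, $y^m$ is a combination of the $\theta_g$ with $g\in S_m$. By (1), we have $S_m+S_{m'}\subset S_{m+m'}$ and
$$a\cdot g\ge v_a(y^m)=\sum_i m_iv_a(y_i)\qquad(g\in S_m).\tag{3}$$
This proves (a).

Taking $a=\pm e_j$ in (3) gives $\|g\|\le C\|m\|$ for a constant $C$. Choose $n$ independent elements of $M$. Their combinations with coefficients in $\{1,\dots,N\}$ give $N^n$ linearly independent monomials. These lie in the span of the $\theta_g$ with $g\in S$ and $\|g\|=O(N)$. If $S$ lay in a hyperplane, there would be only $O(N^{n-1})$ such $g$. Hence $S$ spans $\mathbb R^n$.

Now let $g\in S_m$ with $\theta_g\in\mathcal A_K$. Then $\theta_gy^{-m}$ is a Laurent polynomial in $\mathbf y$, and by (2) every $u_b$ is non-negative on it. Therefore
$$\theta_g\in K^\times y^m.\tag{4}$$
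Applying (4) to $p$, $q$ and $p+q$ proves (b).

In the situation of (c), the interiors of the two cones have a common rational point. Some positive multiple $g$ of it lies in $S$. Then $\theta_g$ is a cluster monomial involving every $z_i$. By (4), each $z_i$ is a unit of $K[\mathbf y^{\pm1}]$, hence a scalar times a monomial in $\mathbf y$. Since $K(\mathbf z)=K(\mathbf y)$, the exponents form a basis of $\mathbb Z^n$. Thus $L(\mathbf z)=K[\mathbf y^{\pm1}]$. ∎

## 3. The acyclic case

In this section, $b_{ij}\ge0$ for $i<j$.

### 3.1. Walls and semistable modules

We need to know that every chamber comes from a cluster. For quivers, this follows by combining known results. We reach the skew-symmetrisable case by folding, a method developed for scattering diagrams by Zhou [Zh].

Mutating at $n,n-1,\dots,1$ replaces the $g$-vectors $e_n,\dots,e_1$ by their negatives, one at a time. The cluster cones obtained are orthants, and the last is the negative orthant. In particular $(*)$ holds, and the total crossing from the positive to the negative orthant is
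$$\Phi=\Psi_1\circ\dots\circ\Psi_n.\tag{5}$$

The $\mathbb Q[[t]]$-linear derivations $E_d:x^m\mapsto\langle m,d\rangle\hat y^dx^m$ satisfy $[E_d,E_e]=\langle Be,d\rangle E_{d+e}$. The crossing of a wall $(\mathfrak d,d,c)$ has logarithm $cE_d$ plus terms in $E_{2d},E_{3d},\dots$.

Given $\xi\in\mathbb R^n$, there is a unique factorisation $\Phi=\Phi_+\Phi_0\Phi_-$ in which the logarithms of the factors involve only those $E_d$ with $\langle\xi,d\rangle$ positive, zero and negative, respectively. This device is due to Kontsevich and Soibelman; see [Br, §3].

**Lemma 3.1.** *We have $\xi\in|\mathfrak D|$ if and only if $\Phi_0\ne1$. In that case, the part of lowest degree of $\log\Phi_0$ has non-negative coefficients.*

*Proof.* Work modulo degrees greater than $\ell$, so that there are finitely many walls. Compute $\Phi$ along a generic line of direction $-(1,\dots,1)$ passing close to $\xi$. This line crosses every wall it meets in the direction specified in (S1). It meets first walls with $\langle\xi,d\rangle<0$, then walls containing $\xi$, then walls with $\langle\xi,d\rangle>0$. The middle group gives $\Phi_0$.

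If $\xi\notin|\mathfrak D|$, this group is empty for every $\ell$. Otherwise, let $\ell$ be the least degree of a wall through $\xi$, and choose the line to meet such a wall. Then $\log\Phi_0$ begins with a nonempty sum of terms $cE_d$ with $c>0$ and $|d|=\ell$. ∎

Let $H$ be a finite-dimensional algebra with simple modules $S_1,\dots,S_n$, and put $\xi(M)=\sum\xi_i[M:S_i]$. A module $M$ is *$\xi$-semistable* if $\xi(M)=0$ and $\xi(M')\le0$ for all submodules $M'$. It is *stable* if it is also nonzero and the inequality is strict for $0\ne M'\ne M$. Let $W(H)$ be the set of those $\xi$ which admit a nonzero semistable module.

**Lemma 3.2.** *If $B$ is skew-symmetric, not necessarily connected, then $|\mathfrak D|=W(\mathbb CQ)$, where $Q$ is the quiver of $B$ with the appropriate one of its two opposite orientations.*

*Proof.* We use Reineke's formula [Re, Theorem 2.1]; see also [GHKK, Proposition 8.28] and [Br, Theorems 1.3 and 1.5]. It says that, at a general point $\xi$ of $d^\perp$ with $d$ primitive, the crossing multiplies $x_i$ by
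$$\sum_{j\ge0}\chi\big(\mathcal M(jd,i,\xi)\big)\,\hat y^{jd}.$$
Here $\mathcal M(e,i,\xi)$ parametrises pairs $(M,v)$, where $M$ is $\xi$-semistable of dimension vector $e$, and $v\in M_i$ lies in no proper submodule $M'$ with $\xi(M')=0$. These spaces are smooth and projective, with no odd cohomology [ER]. So their Euler characteristic is positive whenever they are nonempty.

Hence a general point of a wall of degree $\ell$ admits a nonzero semistable module of dimension at most $\ell$. The points with this property form a finite union of closed cones, so the whole wall lies in $W(\mathbb CQ)$.

Conversely, a point $\xi\in W(\mathbb CQ)$ admits a stable module $M$, of dimension vector $e$, say. It remains stable for all $\xi'\in e^\perp$ near $\xi$, so $\mathcal M(e,i,\xi')\ne\emptyset$ when $M_i\neq0$. A general such $\xi'$ therefore lies on a wall of degree at most $|e|$. These walls are closed and finite in number, so $\xi\in|\mathfrak D|$. ∎

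**Lemma 3.3.** *For every acyclic $B$, there is a finite-dimensional hereditary $\mathbb Q$-algebra $H$ with $|\mathfrak D|=W(H)$. The support of each indecomposable $H$-module is connected in the graph of $B$.*

*Proof.* (a) *Unfolding.* On the pairs $(i,\alpha)$ with $\alpha\in\mathbb Z/r_i$, define
$$\tilde b_{(i,\alpha),(j,\beta)}=\begin{cases}b_{ij}\gcd(r_i,r_j)/r_i&\text{if }\alpha\equiv\beta \pmod{\gcd(r_i,r_j)},\\0&\text{otherwise.}\end{cases}$$
Since $b_{ij}r_j=-b_{ji}r_i$, this matrix is integral and skew-symmetric. It is acyclic, it is invariant under $\sigma:(i,\alpha)\mapsto(i,\alpha+1)$, and it satisfies $\sum_\alpha\tilde b_{(i,\alpha),(j,\beta)}=b_{ij}$. We mark the objects attached to it with a tilde. For $\xi\in\mathbb R^n$, put $\tilde\xi_{(i,\alpha)}=\xi_i/r_i$.

(b) *We show that $\xi\in|\mathfrak D|$ if and only if $\tilde\xi\in|\tilde{\mathfrak D}|$.* Let $\pi$ denote the ring map $x_{(i,\alpha)}\mapsto x_i$, $t_{(i,\alpha)}\mapsto t_i$, and also the induced map on exponents. Then $\pi(\hat y^e)=\hat y^{\pi e}$ and $\tilde\xi\cdot e=\langle\xi,\pi e\rangle$.

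Let $D=\sum\lambda_e\tilde E_e$ be $\sigma$-invariant, and put $\bar D=\sum\lambda_eE_{\pi e}$. For each $d$, the vector $\sum_{\pi e=d}\lambda_ee$ is $\sigma$-invariant. Its $(i,\alpha)$-coordinate is therefore $(\sum_{\pi e=d}\lambda_e)\,d_i/r_i$. Evaluating on monomials, we obtain $\pi D=\bar D\pi$. So $\exp D\mapsto\exp\bar D$ is a group homomorphism on $\sigma$-invariant elements.

This homomorphism sends the product of commuting factors $\prod_\alpha\tilde\Psi_{(i,\alpha)}$ to $\Psi_i$. By (5), it sends $\tilde\Phi$ to $\Phi$. By uniqueness of factorisations, the three factors of $\tilde\Phi$ at $\tilde\xi$ are $\sigma$-invariant and are sent to the three factors of $\Phi$ at $\xi$. By Lemma 3.1, the lowest terms of $\log\tilde\Phi_0$ cannot cancel in $\log\Phi_0$. Hence $\tilde\Phi_0\ne1$ if and only if $\Phi_0\ne1$, and the claim follows from the same lemma.

(c) *Descent.* Choose a cyclic extension $\mathbb L\subset\mathbb C$ of $\mathbb Q$ of degree $\operatorname{lcm}(r_i)$, and a generator $\tau$ of its Galois group. Let $H$ be the fixed ring of $\tau\otimes\sigma$ in $\mathbb L\otimes_{\mathbb Q}\mathbb Q\tilde Q$. Galois descent gives $\mathbb L\otimes_{\mathbb Q} H=\mathbb L\tilde Q$, so $H$ is hereditary. Its simple modules satisfy $\mathbb C\otimes S_i=\bigoplus_\alpha S_{(i,\alpha)}$, whence $\tilde\xi(\mathbb C\otimes M)=\xi(M)$. If the support of a module splits into two parts with no edge between them, the corresponding idempotents decompose the module. This gives the assertion on supports.

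An $H$-module $M$ is semistable if and only if $\mathbb C\otimes M$ is, because the Harder–Narasimhan filtration is unique and hence descends. So $\xi\in W(H)$ implies $\tilde\xi\in W(\mathbb C\tilde Q)$.

Conversely, let $\tilde\xi\in W(\mathbb C\tilde Q)$. The semistable representations of a given dimension vector form an open subset, defined over $\mathbb Q$, of an affine space. So there is a nonzero semistable representation $V$ defined over $\mathbb L$. Regard $V$ as an $H$-module. Then $\mathbb C\otimes_{\mathbb Q}V$ is a direct sum of Galois conjugates of $V$ twisted by powers of $\sigma$. All of these are $\tilde\xi$-semistable, so $\xi\in W(H)$.

The lemma now follows from (b) and Lemma 3.2. ∎

**Proposition 3.4.** *Every chamber of $\mathfrak D$ is the interior of a cluster cone, and every wall $(\mathfrak d,d,c)$ satisfies $Bd\ne0$.*

*Proof.* For a finite-dimensional algebra $H$ over a field, the components of the complement of $\overline{W(H)}$ are the interiors of the cones of the two-term silting complexes [As, Theorem 3.17]. When $H$ is hereditary, these complexes correspond to the support tilting modules, and any two are joined by a sequence of mutations [Hu]. By Lemma 3.3, every chamber of $\mathfrak D$ is therefore joined to the positive orthant by a finite chain of chambers in which consecutive closures share a facet. By (S2), a chamber adjacent in this way to a cluster cone is again the interior of a cluster cone. This proves the first assertion.

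A general point of $\mathfrak d$ admits a stable $H$-module $M$, and the vector $(r_i[M:S_i])_i$ must be proportional to $d$. So $d$ has connected support. If the support is one index, then $Bd\ne0$ because $B$ has no zero column. Otherwise, its least element $i$ satisfies $(Bd)_i=\sum_{j>i}b_{ij}d_j>0$. ∎

### 3.2. Ring automorphisms in the acyclic case

**Theorem 3.5.** *Every acyclic cluster algebra is rigid.*

*Proof.* Let $\mathcal A_K[1/f]$ be a Laurent polynomial ring, and let $S$ be given by Proposition 2.8. An acyclic cluster algebra equals its upper cluster algebra, with no hypothesis of coprimality or rank [Mu]. So all theta functions lie in $\mathcal A$ by (S3), and
$$\theta_p\theta_q\in K\theta_{p+q}\qquad(p,q\in S).\tag{6}$$
Choose $n$ independent elements of $S$. Let $\Lambda$ be the lattice and $C$ the open cone which they span, so that $\Lambda\cap C\subset S$. We claim that $C$ meets no wall.

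Suppose that it meets $(\mathfrak d,d,c)$. Choose $u\in\Lambda\cap C$ in the relative interior of $\mathfrak d$, and $w\in\Lambda$ with $\langle w,d\rangle>0$. For large $N$, the points $p=Nu+w$ and $q=Nu-w$ lie in $S$, and $h=2Nu+Bd$ lies in the relative interior of $\mathfrak d$.

Let $\xi$ be a generic point near $h$ with $\langle\xi,d\rangle<0$. Since $\langle p+Bd,d\rangle=\langle w,d\rangle>0$, the ray $\xi+\mathbb R_{>0}(p+Bd)$ meets $d^\perp$ near $h$, and hence inside $\mathfrak d$. So there is a broken line for $p$ which bends once, at that point, and ends at $\xi$. Its final monomial is a positive multiple of $t^dx^{p+Bd}$.

Pair this line with the straight line for $q$. By (S4), $\theta_h$ occurs in $\theta_p\theta_q$. But $h\ne p+q$ by Proposition 3.4, which contradicts (6) and Lemma 2.3.

Thus the open convex cone $C$ lies in a chamber. By Proposition 3.4 it lies in a cluster cone, and Proposition 2.8(c) completes the proof. ∎

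With Theorem 2.6, this proves Theorem 1.1 and the acyclic case of Theorem 1.3. For $R=\mathbb Z$ we use $\operatorname{Hom}(\operatorname{coker}B,\{\pm1\})\cong\mathbb Z_2^\kappa$.

### 3.3. Computing the groups for Dynkin and euclidean quivers

The groups $\operatorname{Aut}\mathcal A$ for these quivers are given in [ASS, §3.3], so it remains to find $\kappa$. For a tree, deleting a leaf together with its neighbour leaves $\kappa$ unchanged. For a cycle, the kernel modulo $2$ is given by $d_{i-1}=d_{i+1}$. We obtain the following values, where $n$ is the number of vertices.

| Type | $\kappa$ for $n$ even | $\kappa$ for $n$ odd |
|---|---|---|
| $\mathbb A_n$, $\mathbb E_n$ | 0 | 1 |
| $\mathbb D_n$, $\tilde{\mathbb A}_{p,q}$, $\tilde{\mathbb E}_{n-1}$ | 2 | 1 |
| $\tilde{\mathbb D}_{n-1}$ | 2 | 3 |

For example, in type $\mathbb A_n$ with $n$ even, the ring $\mathcal A$ has as automorphism group the dihedral group of order $2(n+3)$. For $n$ odd, it has the direct product of that group with $\mathbb Z_2$.

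## 4. Cluster algebras from surfaces

Let $B$ come from a triangulation of a marked surface, as in [FST]. Yurikusa [Yu] proved that the union of the cluster cones is dense in $\mathbb R^n$, unless the surface is closed with exactly one puncture. In that case, its closure is the half-space $\sum g_i\ge0$. The following proof does not require $\mathcal A$ to be finitely generated or to equal its upper cluster algebra.

**Theorem 4.1.** *If the cluster cones are dense in $\mathbb R^n$, or if $\mathcal A$ arises from a surface, then $\mathcal A$ is rigid.*

*Proof.* If the cones are dense, then $(*)$ holds. Given a Laurent localisation, the cone spanned by the set $S$ of Proposition 2.8 has nonempty interior. This interior meets a cluster cone, and part (c) of that proposition applies.

Now let the surface be closed with one puncture, and put $\mathbf 1=(1,\dots,1)$. Every exchange relation is a Ptolemy relation whose four sides are arcs. So every cluster variable is homogeneous of degree one in $\mathbf x$.

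Suppose that $a\ne0$ and $v_a\ge0$ on $\mathcal A_K$. By (1), $a\cdot g\ge0$ on the half-space $\sum g_i\ge0$, so $a$ is a positive multiple of $\mathbf 1$. Then $v_a$ is positive on every cluster variable, and the image of $\mathcal A_K$ in the residue field is $K$. Hence $(*)$ holds.

Since $v_{\mathbf 1}\ge0$ on $\mathcal A_K$, Proposition 2.8(a) places $S$ in the half-space $\sum g_i\ge0$. The cluster cones are dense there, so Proposition 2.8(c) applies again. ∎

*Proof of Theorems 1.2 and 1.3.* By [FeST], a connected mutation-finite quiver arises from a surface, or is mutation equivalent to an acyclic quiver, or has one of the types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $X_6$, $X_7$. For the three types $E^{(1,1)}$, the cluster cones are dense [PY]. So all the algebras in question are rigid, by Theorems 3.5 and 4.1. The statements follow from §2.3 and Theorem 2.6. ∎

We do not know whether the algebras of types $X_6$ and $X_7$ are rigid.

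## 5. Finiteness of the group of ring automorphisms

For a cluster algebra from an acyclic quiver or a surface, $\operatorname{Aut}\mathcal A$ is finite exactly in Dynkin type [ASS, Theorem 5.1]. For the full group, the answer depends on the ground ring.

**Corollary 5.1.** *Let $\mathcal A$ arise from an acyclic quiver or from a surface.*

(a) *The group $\operatorname{Aut}_{\mathbb Z}(\mathcal A)$ is finite if and only if $\mathcal A$ is of Dynkin type.*

(b) *The group $\operatorname{Aut}_{\mathbb C}(\mathcal A_{\mathbb C})$ is finite if and only if $\mathcal A$ is of type $\mathbb A_{2m}$, $\mathbb E_6$ or $\mathbb E_8$. In these cases it equals $\operatorname{Aut}\mathcal A$.*

*Proof.* Over $\mathbb Z$, the group of rescalings is always finite, which gives (a). Over $\mathbb C$, it is finite exactly when $\det B\ne0$. For a tree, $\det B$ is $1$ if the tree has a perfect matching and $0$ otherwise. The Dynkin diagrams with a perfect matching are $\mathbb A_{2m}$, $\mathbb E_6$ and $\mathbb E_8$. ∎
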